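# Linear-Time Verification of Data-Aware Processes with Read-Write Databases Modulo Arbitrary Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

Business processes create, look up and delete records, and they compute with the values these records hold. We study LTL$_f$ verification of data-aware processes modulo theories (DMTs) extended with an unbounded read-write database. Its relations have any arity and set semantics, and they support positive and negative lookups, insertions and conditional bulk operations. We make four contributions. First, from a process, a property and a number $k$ we compute a bound $L$ such that, in every first-order structure, a witness of lookback at most $k$ can be replaced by a witness of length at most $L$. Second, we deduce that verification under bounded lookback is decidable over every theory with decidable quantifier-free satisfiability, without covers, model completions or acyclic keys. Third, we show that bounded lookback is the exact frontier of decidability among dataflow restrictions closed under subgraphs. Finally, we give a syntactically checkable class of such processes, for which verification is decidable and $\mathbf F_{\varepsilon_0}$-hard.

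## 1 Introduction

A data-aware process uses data in two ways. It computes with values, through arithmetic and queries to a static database. It also maintains an evolving database of its own, holding orders, tickets or applications. Either feature alone makes verification undecidable, and realistic processes have both.

Gianola, Montali and Winkler (2024), henceforth GMW, treat the first feature in great generality. Their DMTs update finitely many variables under first-order guards, and they identify four classes with decidable LTL$_f$ verification. Only one of these, *bounded lookback*, allows unrestricted linear arithmetic and cyclic foreign keys. It covers 15 of their 18 benchmarks. However, the database of a DMT is read-only. GMW remove the database updates from their benchmarks and leave read-write databases as an open direction.

In this paper we show that bounded lookback, measured through the evolving database, gives decidability for read-write processes over any decidable datatype.

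**Example 1.** A shop handles any number of orders at once. Its static database has relations $\mathsf{Cust}$ and $\mathsf{Item}$, and keys $\mathit{price}$, $\mathit{rep}$, $\mathit{limit}$ and $\mathit{boss}$. The key $\mathit{boss}$ is cyclic, as it maps employees to employees. The evolving relation $\mathsf{Open}(c,a,o)$ records that customer $c$, with balance $a$, has opened order $o$. The evolving relations $\mathsf{Line}$, $\mathsf{Held}$ and $\mathsf{Sent}$ have two further columns, a product $p$ and its discounted price $t$.

| | guard | update |
|---|---|---|
| open | $\mathsf{Cust}(c,a)\wedge\neg\mathsf{Open}(c,a,o)$ | insert $\mathsf{Open}(c,a,o)$ |
| add | $\mathsf{Open}(c,a,o)\wedge\mathsf{Item}(p)\wedge 5t=4\,\mathit{price}(p)$ | insert $\mathsf{Line}(c,a,o,p,t)$ |
| ship | $\mathsf{Open}(c,a,o)$ | move the lines of $(c,a,o)$ with $t>a+\mathit{limit}(\mathit{rep}(c))$ to $\mathsf{Held}$ and the others to $\mathsf{Sent}$; delete $\mathsf{Open}(c,a,o)$ |
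| approve | $\mathsf{Held}(c,a,o,p,t)\wedge t\le a+\mathit{limit}(\mathit{boss}(\mathit{rep}(c)))$ | move this tuple to $\mathsf{Sent}$ |

One may ask whether, for some static database, a line exceeding both limits is ever sent.

Existing techniques break down on such processes. Take an integer variable $z$, and a loop that picks $u$ with $0\le u<z$ and $u\notin R$ and inserts $u$ into $R$. After $n$ rounds the history implies $z\ge n$. So there is no finite set of history formulas, which is what GMW's termination criterion requires. The same loop shows that new values can run out, whereas methods for systems with name creation assume that they never do. Our proof separates the values that are plentiful from those that are scarce, and it does so without consulting the theory.

Our contributions are as follows.

1. We compute a *completeness threshold*: a bound on the length of a shortest witness that holds in every structure having a witness of lookback at most $k$ (Theorem 7).
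2. We obtain decidability from quantifier-free satisfiability alone. We also characterise the processes that have a completeness threshold (Corollaries 13 and 14).
3. We give a checkable class of *hierarchical* processes, which includes Example 1, and a lower bound for it (Theorems 15 and 17).
4. We prove that no weaker subgraph-closed restriction on dataflow yields decidability (Theorem 16).

After discussing related work, we introduce the model, prove the threshold theorem, and derive the decidability criteria.

**Related Work.** Bounded lookback is due to Felli, Montali and Winkler (2022) and generalises the feedback freedom of Damaggio, Deutsch and Vianu (2012). It was extended by GMW and by Geatti et al. (2023). These works have no evolving relations, and neither does the recent work on monitoring by Gianola, Montali and Winkler (2026).

For evolving databases, decidability is known when states are bounded (Bagheri Hariri et al. 2013) or only recent values are accessed (Abdulla et al. 2016). Relational artifact systems have termination guarantees for safety under conditions on the schema and the updates (Calvanese et al. 2020); Ghilardi et al. (2023) add arithmetic to this line of work. Petri nets with data store single values from a homogeneous structure (Lasota and Piórkowski 2020). The closest result is that of Deutsch, Li and Vianu (2019), who combine keys, arithmetic and unbounded artifact relations. They require a task hierarchy, a fixed insert-and-retrieve discipline and a restricted temporal logic. They also handle infinite runs, which we do not.

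Graphs without long paths are well-quasi-ordered (Ding 1992). This fact underlies the verification of depth-bounded systems with pure names (Meyer 2008; König and Stückrath 2014; Balasubramanian 2022), and our Lemma 8 is an argument of that kind. Our templates resemble the limit terms of Wies, Zufferey and Henzinger (2010), and our hierarchical class is modelled on D'Osualdo and Ong (2016). One step of Lemma 12 is the hitting-set step of the sunflower lemma (Erdős and Rado 1960). To our knowledge, the theory-independent threshold and the refinement argument behind it are new.

## 2 Framework

We fix a first-order signature $\Sigma$ and a class $\mathcal K$ of $\Sigma$-structures, such as the models of a theory or only its finite or standard models. A structure $M$ supplies the datatypes and the read-only database. Sorts are read as unary predicates. A *theory formula* $\theta(\bar x)$ is a $\Sigma$-formula together with a non-empty list $\bar x$ containing its free variables.

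**Read-write processes.** We call the evolving database the *store*.

**Definition 2.** A *process* $\mathcal B$ has a finite set of control states, one of them initial and some final. It has a finite set $V$ of data variables, finitely many store relations of positive arity, and finitely many transitions. A transition has a source state, a target state, a guard and an update. It uses a finite set $X$ of variables, which includes a read copy $v^r$ and a write copy $v^w$ of every $v\in V$.

The *guard* is a conjunction of equalities $x=y$, disequalities $x\ne y$, lookups $R(\bar x)$ and $\neg R(\bar x)$ in the store, and theory formulas $\theta(\bar x)$. The *update* is a finite sequence of operations of two kinds:

- $\mathsf{insert}\ R(\bar x)$;
- $\mathsf{move}(R,\mu,\chi,\mathcal S)$, where $\mu$ is a partial map from the columns of $R$ to $X$, $\chi(\bar z,\bar y)$ is a theory formula with $\bar z$ standing for a tuple of $R$ and $\bar y$ in $X$, and $\mathcal S$ is a set of store relations of the same arity as $R$.

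A *state* over $M$ is a triple $(q,\alpha,D)$ of a control state, an assignment $\alpha\colon V\to M$ and a finite store $D$. A *step* takes a transition with source $q$ and a valuation $\beta\colon X\to M$ that satisfies the guard and has $\beta(v^r)=\alpha(v)$. It enters the target state, sets each $v$ to $\beta(v^w)$, and performs the operations in order.

An insertion adds $\beta(\bar x)$ to $R$. In a move, a tuple $\bar a\in R$ *matches* if $a_j=\beta(\mu(j))$ for all columns $j$ in the domain of $\mu$. Each matching tuple with $M\models\chi(\bar a,\beta(\bar y))$ is removed from $R$ and then added to every relation in $\mathcal S$. Taking $\mathcal S=\emptyset$ gives deletion, of a single tuple or in bulk.

A *run* starts in the initial control state with any assignment and the empty store. It is *accepting* if it ends in a final control state. Its *length* is its number of steps. Initial values can be fixed by the first guard, and a variable is kept by an equality $v^w=v^r$. Thus DMTs are processes without store relations.

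**Verification language.** As in GMW, properties are LTL$_f$ formulas built with $\wedge,\vee,\mathsf X,\mathsf G,\mathsf U$ from *constraints*. Here a constraint is an existentially quantified guard with free variables in $V$, so it may inspect the store. A *witness* for $\psi$ is an accepting run that satisfies $\psi$. The *verification task* asks whether a witness exists in some $M\in\mathcal K$.

From $\psi$ one can compute a finite automaton over sets of constraints with the following property (De Giacomo and Vardi 2013; GMW). A run with states $s_0,\dots,s_n$ satisfies $\psi$ iff the automaton accepts a word $\varsigma_0\cdots\varsigma_n$ in which each $s_i$ satisfies all of $\varsigma_i$.

Form the product process that alternates between testing a letter $\varsigma$, keeping all variables, and taking a transition of $\mathcal B$. Witnesses of length $n$ correspond to its accepting runs of length $2n+1$. From now on $\mathcal B$ denotes this product, so the task is to decide whether $\mathcal B$ has an accepting run. As in GMW, restrictions on lookback apply to the process and the property together.

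**Lookback.** Lookback follows the flow of data. Two occurrences of a value that are equal by coincidence should not be linked, so we let a value be represented by several nodes.

**Definition 3.** Let $\rho$ be a run in $M$ with valuations $\beta_1,\dots,\beta_n$. An *unfolding* of $\rho$ consists of a finite set $N$ of *nodes*, a map $\mathit{val}\colon N\to M$, and valuations $\hat\beta_i$ into $N$ with $\mathit{val}\circ\hat\beta_i=\beta_i$.

These determine a *node store*, initially empty. An insertion at step $i$ adds $\hat\beta_i(\bar x)$, and a move treats a node tuple $\bar a$ as $\rho$ treats $\mathit{val}(\bar a)$. So $\mathit{val}$ always maps the node store onto the store. We require:

- **(U1)** $\hat\beta_i(v^w)=\hat\beta_{i+1}(v^r)$, and $\hat\beta_i$ satisfies the equalities of the guard;
- **(U2)** the positive lookups of the guard hold in the node store under $\hat\beta_i$;
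- **(U3)** in a move on $R$, a node tuple in $R$ whose value matches under $\beta_i$ itself matches under $\hat\beta_i$.

The *facts* of the unfolding are the following expressions, for all steps $i$:

- $\theta(\hat\beta_i(\bar x))$ for each theory formula of the guard;
- $\top(\hat\beta_i(\bar x))$ for each insertion;
- for each move and each matching node tuple $\bar a$, whichever of $\chi(\bar a,\hat\beta_i(\bar y))$ and $\neg\chi(\bar a,\hat\beta_i(\bar y))$ is true under $\mathit{val}$.

**Definition 4.** The *computation graph* of an unfolding joins two distinct nodes if they occur in a common fact. A run has *lookback at most $k$* if it has an unfolding whose graph has no simple path with more than $k$ edges. A process has *$k$-bounded lookback* if all its accepting runs over $\mathcal K$ have lookback at most $k$.

Disequalities and negative lookups create no edges. Every run has the *trivial* unfolding, whose nodes are the values it uses. Unfoldings can also be coarsened.

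**Lemma 5.** Given an unfolding, let $f\colon N\to N'$ and $\mathit{val}'\colon N'\to M$ satisfy $\mathit{val}'\circ f=\mathit{val}$, with $N'$ finite. Then the maps $f\circ\hat\beta_i$ form an unfolding, whose facts are the images of the old facts.

*Proof.* Moves are decided on values, so the new node store is always the image of the old one. Conditions (U1) and (U2) are preserved by $f$. For (U3), if the value of $f(\bar a)$ matches, then $\bar a$ matches, and hence so does $f(\bar a)$. ∎

**Remark 6.** For a DMT, take as nodes the variable occurrences, modulo copying and equalities between variables. This gives GMW's collapsed computation graph, except that we keep quantified variables as nodes and omit disequality edges. If a step has at most $u$ quantified variables, a simple path has at most $u$ consecutive nodes that consist only of such variables. So $k$-bounded lookback in GMW's sense implies $(k+2)(u+1)$-bounded lookback in ours.

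## 3 Model Checking

Our main result is the following.

**Theorem 7.** From $\mathcal B$ and $k$ one can compute a number $L$ with this property. For every $\Sigma$-structure $M$, if $\mathcal B$ has an accepting run in $M$ of lookback at most $k$, then it has an accepting run in $M$ of length at most $L$.

The proof arranges the nodes of a run in a shallow tree and describes the tree by a finite *template*. It then solves the verification problem on the template, pretending that every kind of subtree is available in unlimited supply and with new values. If the original run contains enough distinct values, the solution can be replayed in $M$. If it does not, we find a template of smaller ordinal rank that still describes the run.

Fix $\mathcal B$ and $k$. We assume that the initial control state is not final, since otherwise the empty run is accepting. Let $\Theta$ be the finite set of formulas that can occur in facts.

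**Layouts and templates.** A *layout* is a finite rooted tree of depth at most $k+1$ in which each vertex owns a finite list of *cells*. It comes with a set of *facts* $\theta(\bar c)$, where $\theta\in\Theta$ and the cells $\bar c$ lie on one branch. A fact *belongs to* the deepest vertex that owns one of its cells. The root has depth $0$, and the $i$-th cell of a vertex of depth $d$ has the *name* $(d,i)$. Along one branch, names identify cells.

A *template of depth $d$* is a triple $\tau=(m,\Phi,C)$, where:

- $m\ge 0$ is a number of cells;
- $\Phi$ is a finite set of facts over names of depth at most $d$, each mentioning a name of depth $d$;
- $C$ is a finite set of templates of depth $d+1$, which is empty if $d=k+1$.

An unqualified *template* has depth $0$, and its facts use only names provided by the enclosing triples. The *width* of $\tau$ is the largest $m$ occurring in it. There are finitely many templates of each width, and they can be listed.

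A layout *has type* $\tau$ if each vertex is assigned a type, with $\tau$ at the root, subject to one condition. A vertex of type $(m,\Phi,C)$ has $m$ cells, the facts belonging to it are exactly $\Phi$, and each of its children has a type in $C$. It may have any number of children of each such type, including none. We regard the types as part of the layout.

A *valuation* of a layout in $M$ is a map from its cells to $M$ that makes all its facts true.

**Abstract runs.** A *configuration* of $\tau$ is a tuple $(F,q,\alpha,D)$. Here $F$ is a layout of type $\tau$, $q$ is a control state, $\alpha$ maps $V$ to cells, and $D$ is a store of cell tuples, each lying on one branch.

An *abstract step* leaves $F$ unchanged and executes a transition with a valuation $\beta$ into the cells. Equalities, disequalities, lookups and matching are evaluated literally on cells. Theory formulas are handled through the facts of $F$:

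- a guard formula $\theta(\bar x)$ requires the fact $\theta(\beta(\bar x))$;
- an insertion of $\bar x$ requires the fact $\top(\beta(\bar x))$;
- a move requires, for each matching tuple $\bar a$, one of the facts $\chi(\bar a,\beta(\bar y))$ and $\neg\chi(\bar a,\beta(\bar y))$, and it moves $\bar a$ iff the first is present.

A *subtree* contains the root and is closed under parents. If a subtree $E$ contains the cells in the range of $\alpha$, the *restriction* $K|E$ of a configuration $K$ keeps the vertices of $E$, with the facts and stored tuples over their cells. A guard mentions only $\beta(X)$, and the effect of an operation on a tuple depends only on that tuple, on $\beta$, and on the facts over their cells. Therefore:

> **Locality.** If $K\to K'$ is an abstract step with valuation $\beta$, and $E$ contains the cells $\beta(X)$, then $K|E\to K'|E$ is an abstract step.

An *abstract run* of $\tau$ is a sequence of abstract steps and restrictions. It leads from a configuration with the initial control state and empty store to one with a final control state. Its *length* is its number of steps. We call $\tau$ *live* if it has an abstract run.

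**Lemma 8.** One can decide whether a template is live and, if so, compute an abstract run.

*Proof.* We use backward search (Abdulla et al. 1996). Write $K\sqsubseteq K'$ if $K$ is isomorphic to a restriction of $K'$.

Label each vertex of a configuration with its type, the variables pointing to each of its cells, and the stored tuples whose deepest cell it owns, all expressed by names. Label the root also with the control state. For a fixed template there are finitely many labels. An injection of trees that preserves the root, parents and labels witnesses $K\sqsubseteq K'$. By Higman's lemma (Higman 1952) and induction on depth, $\sqsubseteq$ is a well-quasi-order.

Let $W_j$ be the set of configurations from which a final control state can be reached by restrictions and at most $j$ steps. These sets are upward closed and increase with $j$, so $W_{j+1}=W_j$ for some $j$. From that point on they are constant. Membership in $W_j$ is decidable by finite search.

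Let $x$ bound the number of variables of a transition, and put $b_j=1+(k+1)(|V|+jx)$. Given $K\in W_j$, take a sequence witnessing this. Let $E$ consist of the root and the branches leading to the cells used by the assignment of $K$ and by the valuations of the steps. By locality, intersecting the whole sequence with $E$ shows that $K|E\in W_j$. Moreover $K|E$ has at most $b_j$ vertices.

Hence we can test $W_{j+1}=W_j$ on the finitely many configurations with at most $b_{j+1}$ vertices. Once equality holds, the template is live iff $W_j$ contains a configuration with the initial control state, the empty store and at most $b_j$ vertices. An abstract run is then found by search. ∎

**Lemma 9.** Suppose an abstract run has length $\ell$, and its first layout has an injective valuation $e$ in $M$. Then $\mathcal B$ has an accepting run of length $\ell$ in $M$.

*Proof.* Take the same transitions, replacing each valuation $\beta$ by $e\circ\beta$. We maintain the following invariant: for every tuple $\bar a$ of cells of the *current* layout and every $R$, the tuple $e(\bar a)$ is in $R$ concretely iff $\bar a$ is in $R$ abstractly.

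The invariant holds initially and survives restriction. Equalities and disequalities hold because $e$ is injective, lookups hold by the invariant, and theory formulas hold because $e$ satisfies the facts. Insertions preserve the invariant by injectivity.

Consider a move on $R$. By the invariant and injectivity, $e(\bar a)$ is a matching tuple of $R$ iff $\bar a$ is. In that case the layout contains a fact deciding $\chi$, and this fact is true under $e$. So both runs treat the tuple alike. The concrete store may contain further tuples, which involve values of discarded cells. A move never changes the entries of a tuple, so these do not affect the invariant. ∎

A layout $F$ with valuation $\mathit{val}$ *carries* a run $\rho$ if $\rho$ has an unfolding whose nodes are the cells of $F$, whose value map is $\mathit{val}$, and whose facts are all facts of $F$.

Define the initial template $\tau_0=(0,\emptyset,U_1)$ as follows. Put $U_{k+2}=\emptyset$. For $1\le d\le k+1$, let $U_d$ consist of all triples $(1,\Phi,U_{d+1})$ in which $\Phi$ is a set of facts over $(1,1),\dots,(d,1)$ that each mention $(d,1)$.

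**Lemma 10.** Let $\rho$ be an accepting run.

1. If $\rho$ has lookback at most $k$, then a layout of type $\tau_0$ carries it.
2. If a layout of type $\tau$ carries $\rho$, then $\tau$ is live.

*Proof.* (1) Take a depth-first search forest of the computation graph. Each branch is a simple path, so it has at most $k+1$ nodes. Adjacent nodes lie on a common branch, so the nodes of each fact lie on one branch. Give each vertex its node as its only cell, and add a root without cells. A vertex of depth $d$ to which the facts $\Phi$ belong receives the type $(1,\Phi,U_{d+1})$.

(2) We check that the valuations $\hat\beta_i$ and the node stores form an abstract run. Equalities and positive lookups hold by (U1) and (U2). Disequalities and negative lookups hold on values, hence on cells. By (U3), a stored tuple matches on cells iff it matches on values. All required facts are present. Since every fact of the layout is true, each move selects the same tuples as in the node store. Finally, stored tuples lie on branches because of the facts $\top(\cdot)$. ∎

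**Refinement.** The valuation that carries a run need not be injective, so Lemma 9 does not yet apply. The next notion says that enough distinct values are available.

Let $F$ be a layout with a valuation, and let $n\ge0$. By induction from the leaves, call a vertex $u$ of type $(m,\Phi,C)$ *$n$-rich* if:

- **(R1)** its cells have pairwise distinct values; and
- **(R2)** for every $\sigma\in C$ and every set $Y$ of at most $n$ values, $u$ has an $n$-rich child of type $\sigma$ none of whose cells has a value in $Y$.

**Lemma 11.** Let $F$ have type $\tau$ and a valuation in $M$ under which its root is $n$-rich. Then every layout $F^*$ of type $\tau$ with at most $n$ cells has an injective valuation in $M$.

*Proof.* We map the vertices of $F^*$, parents first, to $n$-rich vertices of $F$ of the same type. Each cell receives the value of the corresponding cell of the image. The root goes to the root.

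For any other vertex, let $Y$ be the set of values assigned so far, so $|Y|\le n$. By (R2), the image of its parent has an $n$-rich child of the right type that avoids $Y$. Choose this child. By (R1), the assignment stays injective.

Each branch of $F^*$ is mapped to a branch of $F$ with the same types, and hence with the same facts. So all facts of $F^*$ hold. ∎

Define the ordinal *rank* of a template by

$$\mathrm{rk}(m,\Phi,C)=\Big(\bigoplus_{\sigma\in C}\omega^{\,1+\mathrm{rk}(\sigma)}\Big)+m ,$$

where $\oplus$ is the natural sum. Ranks can be compared effectively, in Cantor normal form. The rank ignores the content of facts. Substituting names throughout a template can only make members of the sets $C$ coincide, so it never increases the rank.

To *fold* a layout with a valuation means to add valued cells to some vertices and to identify some cells of equal value. A cell may be identified with another cell of its vertex or with a cell of the parent, which then owns the result. Facts are replaced by their images. They remain true and still lie on branches. By Lemma 5, a folded layout carries every run that the original carries.

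**Lemma 12.** Let $u$ be a vertex of type $\tau$ that is not $n$-rich. One can fold the layout, using only cells of $u$ and its descendants, and retype these vertices, so that $u$ gets a type $\tau'$ with

$$\mathrm{rk}(\tau')<\mathrm{rk}(\tau)\qquad\text{and}\qquad\mathrm{width}(\tau')\le\mathrm{width}(\tau)+n .$$

*Proof.* We use induction from the leaves. Let $\tau=(m,\Phi,C)$. Since only cells of $u$ and its descendants are involved, the facts belonging to other vertices do not change.

Suppose (R1) fails. Identify two cells of $u$ that have the same value, renumber its cells, and apply the resulting substitution of names to the types of $u$ and its descendants. The number of cells of $u$ drops, and the natural sum in its rank does not increase. So the rank drops.

Otherwise (R2) fails, for some $\sigma\in C$ and some $Y$ with $|Y|\le n$. Add to $u$ one new cell for each value in $Y$. Treat each child $w$ of type $\sigma$ as follows.

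- If $w$ is not $n$-rich, apply the induction hypothesis to it.
- If $w$ is $n$-rich, then by the choice of $Y$ it has a cell with a value in $Y$. Identify this cell with the corresponding new cell of $u$. Renumber the remaining cells of $w$, and substitute names in the types of $w$ and its descendants. Facts of $w$ that no longer mention a cell of $w$ now belong to $u$, so we remove them from the type of $w$. This type has one cell fewer, and the natural sum in its rank has not increased.

In both cases the new type of $w$ has rank less than $\mathrm{rk}(\sigma)$. Let $C'$ be the finite, possibly empty, set of these new types. Let $\Phi'$ be the set of facts that now belong to $u$. Give $u$ the type

$$\tau'=\big(m+|Y|,\ \Phi',\ (C\setminus\{\sigma\})\cup C'\big).$$

In the rank, the term $\omega^{1+\mathrm{rk}(\sigma)}$ has been replaced by finitely many smaller powers of $\omega$ and a natural number. Their natural sum is less than that term, so $\mathrm{rk}(\tau')<\mathrm{rk}(\tau)$.

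Finally, $u$ gains at most $n$ cells, and the types in $C'$ have width at most $\mathrm{width}(\sigma)+n$. This gives the bound on the width. ∎

We can now prove the main theorem.

*Proof of Theorem 7.* For each live template $\tau$, Lemma 8 computes an abstract run. Let $\ell(\tau)$ be its length and $n(\tau)$ the number of cells in its first layout. Call $\tau'$ a *successor* of a live template $\tau$ if

$$\mathrm{rk}(\tau')<\mathrm{rk}(\tau)\qquad\text{and}\qquad\mathrm{width}(\tau')\le\mathrm{width}(\tau)+n(\tau).$$

Templates that are not live have no successors. Each template has a finite, computable set of successors, and ranks decrease along successors. By König's lemma, the set $T$ of templates reachable from $\tau_0$ is finite, so exhaustive exploration computes it. Let $L$ be the largest $\ell(\tau)$ over live $\tau\in T$, or $0$ if there is none. This computation does not refer to any structure.

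Now let $\rho$ be an accepting run in $M$ of lookback at most $k$. By Lemma 10(1), it is carried by a layout whose type lies in $T$. Choose such a layout $F$ whose type $\tau\in T$ has least rank. By Lemma 10(2), $\tau$ is live.

The root of $F$ is $n(\tau)$-rich. Otherwise Lemma 12 would give a layout that carries $\rho$ and whose type is a successor of $\tau$, contradicting minimality.

By Lemma 11, the first layout of the abstract run computed for $\tau$ has an injective valuation in $M$. By Lemma 9, $\mathcal B$ has an accepting run in $M$ of length $\ell(\tau)\le L$. ∎

## 4 Decidability Criteria

We now turn the threshold into decision procedures. We need one assumption.

**Assumption ($\star$).** It is decidable whether a Boolean combination of equalities and theory formulas, of the kind used in processes, is satisfiable in some $M\in\mathcal K$.

When theory formulas are literals, as in GMW, this is quantifier-free satisfiability. It is the first of their two standing assumptions. Their second, quantifier elimination or a model completion, is not needed.

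**I. Bounded lookback.**

**Corollary 13.** Under ($\star$), the verification task is decidable, given $k$ and a process with $k$-bounded lookback.

*Proof.* Compute $L$ by Theorem 7. Fix a sequence of at most $L$ transitions, and introduce variables for the entries of its valuations. Every stored tuple is the argument list of an earlier insertion. By induction on the operations, its presence in a given relation is expressed by a Boolean combination of equalities and theory formulas. Hence so is the statement that the valuations form an accepting run. Apply ($\star$) to each of the finitely many sequences. ∎

The corollary covers linear integer, linear rational and nonlinear real arithmetic, each combined with arbitrary uninterpreted functions and relations. It also covers static databases constrained by guarded sentences (Grädel 1999), and hence by ontologies in $\mathcal{ALC}$. By Remark 6, it contains GMW's theorem on bounded lookback as the case without a store.

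The procedure is meaningful for any process. It either finds a witness or proves that there is none of lookback at most $k$, however long the run and however large the store.

Theorem 7 also has a converse.

**Corollary 14.** For any process $\mathcal B$ and any class $\mathcal K$, the following are equivalent.

1. For some $k$, every $M\in\mathcal K$ with an accepting run has one of lookback at most $k$.
2. For some $L$, every $M\in\mathcal K$ with an accepting run has one of length at most $L$.

*Proof.* Theorem 7 shows that (1) implies (2). Conversely, the trivial unfolding of a run of length at most $L$ has at most $Lx$ nodes, where $x$ bounds the number of variables of a transition. ∎

**II. Hierarchical processes.** Bounded lookback is a semantic condition, so we give a syntactic class that guarantees it. In a forest of variables, the *path* of $x$ is the list of its ancestors from the root down to $x$, inclusive.

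A process is *hierarchical* if $V$ and the variable set $X$ of each transition can be arranged in forests such that:

- **(H1)** the paths of $v^r$ and $v^w$ are the read and write copies of the path of $v$;
- **(H2)** for each equality $x=y$ in a guard, the paths of $x$ and $y$ have the same length, and corresponding entries are identical or equated in the guard;
- **(H3)** the variables of each theory formula in a guard lie on one path;
- **(H4)** the argument list of each positive lookup and each insertion is a path;
- **(H5)** in each move, $\bar y$ is empty, and $\mu$ is empty or maps an initial segment of the columns to a path.

Disequalities and negative lookups are unrestricted. Membership in the class is checked by trying the finitely many forests. Example 1 is hierarchical, with the single path $c,a,o,p,t$, and it remains so after taking the product with the property asked there.

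**Theorem 15.** A hierarchical process whose paths have at most $h$ variables has $2^h$-bounded lookback. So under ($\star$), the verification task is decidable for hierarchical processes.

*Proof.* Let $\hat\beta_i(x)$ be the sequence of values along the path of $x$, and let $\mathit{val}$ return the last entry of a sequence. Conditions (H1) and (H2) give (U1).

By (H4), every tuple in the node store has the form $(a_1,\ a_1a_2,\ \dots,\ a_1\cdots a_m)$, so it is determined by its values. This gives (U2) and, together with (H5), also (U3).

By (H3)–(H5), adjacent nodes are comparable in the prefix order. On a simple path of the computation graph, a shortest node is therefore a prefix of all the others. Removing it leaves at most two paths, whose nodes are strictly longer. By induction, a simple path has at most $2^h-1$ nodes. ∎

**III. The exact frontier.** One might hope to replace bounded lookback by a weaker graph condition, such as bounded treewidth, bounded degree or planarity. This is impossible, whatever the theory.

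**Theorem 16.** Let $\mathcal K$ satisfy ($\star$) and contain an infinite structure. Let $\mathcal G$ be a class of finite graphs closed under subgraphs and isomorphism. Consider the processes in which every accepting run over $\mathcal K$ has an unfolding with computation graph in $\mathcal G$. The verification task for these processes is decidable if and only if $\mathcal G$ omits some path.

*Proof.* If $\mathcal G$ omits the path with $k+1$ edges, these processes have $k$-bounded lookback, and Corollary 13 applies.

Suppose instead that $\mathcal G$ contains all paths. Control-state reachability is undecidable for finite automata with one FIFO queue (Brand and Zafiropulo 1983). We simulate such an automaton with two variables $\mathit{hd}$ and $\mathit{tl}$.

- The first step has guard $\mathit{hd}^w=\mathit{tl}^w$ and inserts $\mathsf{Used}(\mathit{tl}^w)$.
- Enqueuing a letter $a$ has guard $\mathit{hd}^w=\mathit{hd}^r\wedge\neg\mathsf{Used}(\mathit{tl}^w)$. It inserts $\mathsf{Used}(\mathit{tl}^w)$ and $\mathsf{Next}_a(\mathit{tl}^r,\mathit{tl}^w)$.
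- Dequeuing $a$ has guard $\mathit{tl}^w=\mathit{tl}^r\wedge\mathsf{Next}_a(\mathit{hd}^r,\mathit{hd}^w)$.

Each enqueue gives $\mathit{tl}$ a new value, so the $\mathsf{Next}$ tuples form one chain. The part of the chain from $\mathit{hd}$ to $\mathit{tl}$ spells the queue. Thus every run simulates the automaton, and in an infinite structure every computation of the automaton is simulated.

The graph of the trivial unfolding is this chain together with at most two isolated nodes. It is a subgraph of a path, so it lies in $\mathcal G$. ∎

**IV. Complexity and limits.** The bound $L$ is enormous, and this cannot be avoided. For the class $\mathbf F_{\varepsilon_0}$, see Schmitz (2016).

**Theorem 17.** The verification task for hierarchical processes is $\mathbf F_{\varepsilon_0}$-hard, already over an infinite set with equality. In particular, $L$ cannot be primitive recursive.

*Proof.* A *nested counter system* rewrites finite labelled trees of bounded depth. A rule $(q_0,\dots,q_i)\to(q'_0,\dots,q'_j)$ selects a branch labelled $q_0,\dots,q_i$ and relabels it down to depth $\min(i,j)$. If $j>i$, it extends the branch by new vertices labelled $q'_{i+1},\dots,q'_j$. If $j<i$, it removes the selected vertex of depth $j+1$ and all its descendants.

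Coverability asks whether a given tree can reach a tree into which a given target embeds, preserving the root, parents and labels. This problem is $\mathbf F_{\varepsilon_0}$-hard (Decker and Thoma 2016).

Represent a vertex of depth $d$ with label $q$ by a tuple $R_{q,d}(x_0,\dots,x_d)$ that lists identifiers along its branch. A rule looks up $R_{q_l,l}(x_0,\dots,x_l)$ for all $l\le i$, and relabels by moving these tuples. If $j>i$, it also checks $\neg R_{q,i+1}(x_0,\dots,x_{i+1})$ for all $q$ and inserts the new vertices. If $j<i$, it deletes all tuples that begin with $x_0,\dots,x_{j+1}$.

A first step inserts the initial tree, and a last step looks up the target. Both use disequalities between siblings. The resulting process is hierarchical, and it has an accepting run iff the target is coverable. ∎

The guard language cannot be extended with tests that a relation is empty. Two unary relations would then act as the counters of a Minsky machine, with computation graphs that have no edges. This is also why moves preserve whole tuples: a bulk projection followed by a negative lookup is an emptiness test.

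## 5 Conclusion

We have shown that LTL$_f$ verification of processes with an unbounded read-write database is decidable under bounded lookback, over any theory with decidable quantifier-free satisfiability. The proof gives a computable bound on witness length that holds in all structures at once. Among subgraph-closed restrictions on dataflow, the criterion is exact.

Several questions remain. We have no complexity upper bound matching Theorem 17, and we have not implemented the procedure. Outside the hierarchical class, we do not give a test for $k$-bounded lookback. Finally, the other three decidable classes of GMW allow unbounded lookback over weak datatypes, and it would be useful to combine them with the store considered here.
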